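\documentclass{article}
\usepackage{amsmath,amssymb,amscd}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\indt}{\ind_{\mathrm t}}
\newcommand{\inda}{\ind_{\mathrm a}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Cl}{\mathcal C\ell}
\newcommand{\co}{\colon\,}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newenvironment{demo}{\par\noindent{\em Proof}. }{\hfill$\square$\par\medskip}
\newenvironment{defn}{\begin{defin}\em}{\end{defin}}
\newenvironment{rem}{\begin{remk}\em}{\end{remk}}
\numberwithin{equation}{section}

\begin{document}
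\title{Bott periodicity and\\ index theory on $\bZ/k$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{Mathematics Subject
Classification: Primary 58J22. Secondary 19K56, 19K35, 46L80.}}

\begin{abstract}
An elliptic operator on a $\bZ/k$-manifold has an analytic index and a
topological index, both in $K$-theory with $\bZ/k$ coefficients. We give a
short proof that they agree. We pair the operator with a Bott element centered
at a variable point of a Moore space. The pairing gives the analytic index when
the manifold is collapsed and the topological index when it is embedded, and a
straight line joins the two maps. The proof covers all Clifford-linear elliptic
pseudodifferential operators, real or complex. It assumes no index theorem and
uses no boundary value problems.
\end{abstract}

\section{Introduction}\label{sec:intro}

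A $\bZ/k$-manifold is a compact manifold whose boundary is made of $k$ copies
of one closed manifold. These are Sullivan's cycles for homology theories with
$\bZ/k$ coefficients \cite{MS}. An elliptic operator that looks the same along
the $k$ copies has an index modulo $k$, and the theorem of Freed and Melrose
(\cite{Freed}, \cite{FM}) computes this index from the symbol. Their proof
adapts the embedding argument of Atiyah and Singer \cite{AS} to manifolds with
boundary. There are further proofs by Higson \cite{Hig}, by Kaminker and
Wojciechowski \cite{KW}, by Zhang \cite{Zhang} using eta invariants, and by
Savin and Sternin \cite{SS} using nonlocal boundary problems. Deeley \cite{Dee}
treats twisted Dirac operators by geometric $K$-homology.

The shortest treatment we know is Rosenberg's \cite[Theorem 4.4]{Ros}, which
also covers real and Clifford-linear operators. There the analytic index is a
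$K$-homology class of the mapping cone $A$ of $\bC\to M_k$. The argument rests
on three things. The first is Kasparov's index theorem, which writes an
operator as the product of its symbol with the Dolbeault class of the cotangent
bundle. The second is a groupoid-equivariant version of that theorem. The third
is the identification of the product with the equivariant Dolbeault class, via
duality, with the topological push-forward.

Here we prove Rosenberg's form of the theorem without any of the three, by
going from the operator to its symbol. Even to compare the two indices one
needs a duality between $A$ and a Moore space $Y$, and it turns out that
writing this duality down does most of the work. Each suitable map $f$ of the
manifold to $\bR^m$ gives a family of Bott elements, centered at the points $y$
of $Y$, with which the operator can be paired. If $f$ collapses the manifold,
the result is the analytic index by definition. If $f$ is an embedding, the
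Bott element at $y$ sees only a small ball in the manifold. One can then freeze
coefficients, and a rotation turns the family into the symbol times the Thom
class, which is the topological index. The boundary causes no analytic
difficulty, because the small balls at the $k$ boundary components are
identical. No push-forward of operators is constructed, no two
pseudodifferential operators on different manifolds are multiplied, and the
only kernel we compute is spanned by one explicit function.

The ingredients have well-known sources. Pairing an operator with a
Spanier--Whitehead duality class is due to Atiyah \cite{AtGlobal}. Recovering
the symbol with a local Bott element is Kasparov's Poincar\'e duality
\cite[\S4]{Kas88}, and Emerson and Meyer \cite{EM} observe that such dualities
contain index theorems. A Poincar\'e duality for $\bZ/k$-manifolds, defined by
quantizing symbols, is in \cite{SS}. The rotation is Atiyah's trick
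\cite{AtBott}, and the kernel is computed by Witten's formula \cite{Wit}. Our
contribution is the explicit duality of Section \ref{sec:dual} and the direct
proof it permits.

\section{The $C^*$-algebra of a $\bZ/k$-manifold and the Moore space}
\label{sec:dual}

Fix $k\ge2$ and a Clifford algebra $\Cl_q$. We write
$K^{-q}(\cA)=KK(\cA,\Cl_q)$ for a $C^*$-algebra $\cA$, and
$K^{-q}(B)=KK(\bC,C_0(B)\otimes\Cl_q)$ for a locally compact space $B$. In the
real case we complexify and keep the conjugation, so that $K$ means $KR$.
Cotangent fibers, and the space $i\bR^m$, then carry the involution $-1$. Every
formula below respects conjugation, so the two cases are proved together.
Tensor products are graded and operators are $\Cl_q$-linear.

Put $\jb{x}=(1+|x|^2)^{1/2}$. For $w\in\bC^m$ let
$\lambda(w)=w\wedge{}+(w\wedge{})^*$ act on $\Lambda\bC^m$, so that
$\lambda(w)\lambda(w')+\lambda(w')\lambda(w)=2\operatorname{Re}(w,w')$. Besides
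the formal properties of $KK$, we use four standard facts.
\begin{enumerate}
\item[(a)] \emph{Bott periodicity} \cite[\S5]{Kas80}. The class
$b\in K^0(\bC^m)$ of $\lambda(w)/\jb{w}$ is a $KK$-equivalence. Hence tensoring
with $C_0(\bR^l\times i\bR^{l'})$ is an isomorphism of $KK$-groups. We also
regard $b$ as a class on any open ball about $0$. More generally, we identify
the $K$-theory of a vector bundle with that of its open disc bundles, by
extension by zero.
\item[(b)] \emph{The product with $b$} \cite[18.10.1]{Bl}. Let
$(\cE,\phi,F)$ be a Kasparov module for $C_0(\bC^m)$ with $\phi$ nondegenerate
and $F=F^*$. Its product with $b$ is represented on $\Lambda\bC^m\otimes\cE$ by
$\rho(\lambda(w)+F)\rho$, where $\rho=\jb{w}^{-1/2}$ and functions of $w$ act
through $\phi$.
\item[(c)] \emph{Fredholm families.} A continuous family over $B$ of odd
self-adjoint Fredholm operators, invertible outside a compact set, has a class
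in $K^{-q}(B)$. The class is additive and homotopy invariant, and it is zero if
the family is invertible everywhere.
\item[(d)] \emph{Symbol calculus.} We use pseudodifferential operators of order
$0$ with parameters. The principal symbol is multiplicative and independent of
coordinates, and a compactly supported operator with zero principal symbol is
compact. On $L^2(\bR^l)$, with $p=-i\partial/\partial v$, the commutator
$[f(v),g(p)]$ is compact if $f$ and $g$ extend continuously to the radial
compactification, and $f(v)g(p)$ is compact if both vanish at infinity.
\end{enumerate}

\begin{defn}\label{def:alg}
Let $M$ be a compact manifold with $\partial M=\beta M\times\{1,\dots,k\}$, and
let $N=M\cup\partial M\times[0,\infty)$. Let $S$ be the union of $k$ half-lines
$[0,\infty)$ with their origins identified. The collapse $c\co N\to S$ sends
$M$ to the origin and $(x,j,t)$ to $(j,t)$. Each of the spaces $X=N$ and $X=S$
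has $k$ \emph{ends} $\beta\times\{j\}\times(0,\infty)$, where $\beta$ is
$\beta M$ or a point. Put
\[
\cA(X)=C_0(X)+C_0(\beta\times(0,\infty))\otimes M_k ,
\]
where diagonal matrices are identified with functions on the ends. Then
$\cA(N)$ is the groupoid algebra $C^*(M;\bZ/k)$ of \cite{Ros}, and
\[
A:=\cA(S)=\{a\in C_0([0,\infty),M_k)\mid a(0)\text{ is scalar}\}
\]
is $C^*(\pt;\bZ/k)$. The collapse induces $c^*\co A\to\cA(N)$ and
$c_*\co K^{-q}(\cA(N))\to K^{-q}(A)$.
\end{defn}

\begin{defn}\label{def:moore}
Fix $m\ge2$ and points $a_1,\dots,a_k\in\bR^{m-1}$ at mutual distance at least
$5$. Let $B_j\subset\bR^{m-1}\times\{1\}$ be the open disc of radius $2$ about
$(a_j,1)$, and put
\[
W=\{y\in\bR^m\mid y_m<1\}\cup B_1\cup\dots\cup B_k .
\]
Let $Y$ be $W$ with the $B_j$ identified by translation to one disc $\beta Y$.
(This is the model used in \cite{Hig} and \cite{Dee}.) Its one-point
compactification $Y^+$ is the Moore space $S^{m-1}\cup_k e^m$. With
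$T^*Y=Y\times i\bR^m$ we therefore have
\[
K^{-q}(T^*Y)=\widetilde K^{m-q}(Y^+)=K_q(\pt;\bZ/k).
\]

Call a continuous map $f\co X\to\bR^m$ \emph{admissible} if
\[
f(x,j,t)=(a_j+e(x),\,t)\qquad\text{for }t\ge\tfrac12,
\]
for some $e\co\beta\to\bR^{m-1}$ with $|e|\le1$, and if the last coordinate of
$f$ is less than $\frac12$ elsewhere. The admissible maps form a convex set.
One example is $f_0\co S\to\bR^m$, $f_0(j,t)=(\min(2t,1)a_j,\,t)$.
\end{defn}

\begin{defn}\textbf{(the duality map)}\label{def:dual}
Choose a continuous $u\co W\to SO(k)$ such that $u(y)=1$ for $y_m\le\frac34$
and, for $y\in B_j$, $u(y)$ takes the $j$th basis vector to the first. Let
$O\subset\bC^m$ be the open ball of radius $\eps<\frac14$. For admissible $f$
define a $*$-homomorphism
\[
\phi_f\co C_0(O)\to\cA(X)\otimes C_0(T^*Y),\qquad
\phi_f(g)(y,\eta)=u(y)\,g(y-f+i\eta)\,u(y)^* .
\]
Here $g(y-f+i\eta)$ is a function on $X$. When $u(y)\ne1$ it is supported in
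the ends, so the conjugation makes sense. The support of $\phi_f(g)$ in
$W\times i\bR^m$ is compact, since $1+\eps<2$. At $y=(a_j+y',1)\in B_j$ the
value is
\begin{equation}\label{eq:top}
e_{11}\otimes g\bigl((y'-e(x),\,1-t)+i\eta\bigr),
\end{equation}
where $e_{11}$ is a matrix unit. This does not depend on $j$, so $\phi_f(g)$
descends to $T^*Y$. Put
\[
\Delta_f\co K^{-q}(\cA(X))\to K^{-q}(T^*Y),\qquad
\Delta_f(\alpha)=b\otimes_{C_0(O)}\phi_f^*\bigl(\alpha\otimes1_{C_0(T^*Y)}\bigr).
\]
This map does not change when $\eps$ is decreased. By convexity and homotopy
invariance, \emph{it does not depend on $f$}.
\end{defn}

\begin{prop}\label{prop:iso}
The map $\Delta_{f_0}\co K^{-q}(A)\to K_q(\pt;\bZ/k)$ is an isomorphism,
compatible with reduction mod $k$ and with the Bockstein map.
\end{prop}
\begin{demo}
Let $J=C_0(0,\infty)\otimes M_k$ be the kernel of evaluation at $0$ on $A$, and
let $Y^\circ$ be the open cell $Y\smallsetminus\beta Y$. Evaluated at $0$,
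$\phi_{f_0}$ becomes $g\mapsto g(y+i\eta)$, the inclusion of a ball in the cell
$Y^\circ\times i\bR^m$. Restricted to $\beta Y$, it becomes \eqref{eq:top} with
$e=0$. This is the inclusion of a ball in the cell
$(0,\infty)\times\beta Y\times i\bR^m$, followed by a corner embedding in
$M_k$. So we have a commutative diagram
\[
\begin{CD}
K^{-q}(\bC) @>>> K^{-q}(A) @>>> K^{-q}(J)\\
@VVV @VV{\Delta_{f_0}}V @VVV\\
K^{-q}(Y^\circ\times i\bR^m) @>>> K^{-q}(T^*Y) @>>> K^{-q}(\beta Y\times i\bR^m)
\end{CD}
\]
whose outer vertical maps are Bott isomorphisms, by (a). The left groups are
$K_q(\pt)$ and the right groups are $K_{q-1}(\pt)$. Both rows are parts of long
exact sequences with connecting maps $\pm k$: the top row because $A$ is the
mapping cone of $\bC\to M_k$, and the bottom row because the cell is attached
with degree $k$. The outer maps induce isomorphisms on the cokernel and the
kernel of $k$, so the short five lemma applies.
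\end{demo}

\begin{rem}
We identify $K^{-q}(A)$ with $K_q(\pt;\bZ/k)$ by $\Delta_{f_0}$. In
\cite[Corollary 2.6]{Ros} the identification comes from the exact sequences.
These determine it, and it agrees with ours, except in the real case with $k$
even and $q\equiv2\bmod8$. In that case a duality element must be specified.
The proof in \cite{Ros} invokes one without giving a formula; ours is the
diagonal class $(\phi_{f_0})_*b$.
\end{rem}

\section{Operators with constant coefficients}\label{sec:const}

Let $Z$ be a compact metric space and $Z\times\bR^m=V\oplus\nu$ an orthogonal
splitting into subbundles. Let $E\to Z$ be a Hermitian bundle of graded
$\Cl_q$-modules. Let $\sigma_z(\xi)$, for $\xi\in V_z$, be a continuous family
of odd self-adjoint endomorphisms of $E_z$, uniformly Lipschitz in $\xi$, with
$\sigma_z(\xi)^2=|\xi|^2$. Write points of $B=\nu\times i\bR^m$ as
$(z,n,\eta)$, and put
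\begin{equation}\label{eq:coords}
\eta=\eta'+\eta''\in V_z\oplus\nu_z,\qquad \zeta=n+i\eta''\in\nu_z\otimes\bC .
\end{equation}
On $L^2(V_z;E_z)$, with variable $v$, put $\hat p=p/\jb{p}$. By (d), the data
\begin{equation}\label{eq:model}
\bigl(L^2(V_z;E_z),\quad g\mapsto g(n-v+i\eta),\quad \sigma_z(\hat p)\bigr)
\end{equation}
form a Kasparov $(C_0(\bC^m),\,C_0(B)\otimes\Cl_q)$-module.

\begin{prop}\label{prop:const}
The product of $b$ with \eqref{eq:model} is the class in $K^{-q}(B)$ of the
endomorphism $T=\lambda(\zeta)+\sigma_z(\eta')$ of
$\Lambda(\nu_z\otimes\bC)\otimes E_z$.
\end{prop}
\begin{demo}
Put $w=n-v+i\eta$ and $\rho=\jb{w}^{-1/2}$, and write $\equiv$ for equality
modulo compact operators at a fixed point of $B$. For
$0\le\theta\le\frac\pi2$ let
\begin{gather*}
\Phi_\theta(\xi)=\lambda(\zeta)+\lambda\bigl(i(\eta'\cos\theta-\xi\sin\theta)\bigr)
+\sigma_z(\xi\cos\theta+\eta'\sin\theta),\\
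G_\theta=\rho\bigl(-\lambda(v)+\Phi_\theta(\hat p)\bigr)\rho .
\end{gather*}
By (b), $G_0$ represents the product. The three terms of $\Phi_\theta(\xi)$
anticommute with each other and with $\lambda(v)$, and
$\Phi_\theta(\xi)^2=|n|^2+|\eta|^2+|\xi|^2$. Since
$|\hat p|^2=1-\jb{p}^{-2}$, (d) gives
\[
G_\theta^2\equiv\rho^4\bigl(|w|^2+|\hat p|^2\bigr)=1-\rho^4\jb{p}^{-2}\equiv1 .
\]
So $G_\theta$ is Fredholm. By the Lipschitz condition it differs from the
multiplication operator $\rho^2(-\lambda(v)+\Phi_\theta(0))$ by an operator of
norm at most a constant times $\sup_v\rho^2$. This bound tends to $0$ as
$(n,\eta)\to\infty$, while the square $|w|^2/\jb{w}^2$ of the multiplication
operator tends uniformly to $1$. Hence $G_\theta$ is invertible outside a
compact subset of $B$ independent of $\theta$. By (c) the product is
represented by
\[
G_{\pi/2}=-\rho L\rho+\rho^2T,\qquad L=\lambda(v)+\lambda(i\hat p).
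\]

Next consider $G=-\rho L\rho+\mu T$, with $\mu=(1-s)\rho^2+s$ and $0\le s\le1$.
The matrix $T$ anticommutes with $L$ and commutes with functions of $v$. Thus
$G^2\equiv\rho^4\jb{v}^2+\mu^2T^2$, which is bounded below by a positive
constant, and $G$ is Fredholm. Also $GT+TG=2\mu T^2$, with $\mu>0$ and
$T^2=|n|^2+|\eta|^2$. So $G$ is injective, hence invertible, when
$(n,\eta)\ne0$. The product is therefore represented by $-\rho L\rho+T$.

The square of this operator is $(\rho L\rho)^2+T^2$, and $\rho L\rho$ is
Fredholm by the computation just made. So the operator is invertible on the
orthogonal complement of $\ker\rho L\rho$, and it equals $T$ on the kernel. It
remains to show that the kernel of $\rho L\rho$ on
$L^2(V_z;\Lambda(V_z\otimes\bC))$ is a trivial line bundle of even degree.

Suppose $\psi\in L^2$ and $L\psi=0$. Then $|v|\psi\in L^2$, because
$\lambda(i\hat p)$ is bounded, so the Fourier transform $\widehat\psi(\xi)$
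lies in the Sobolev space $H^1$. The Fourier transform of $L$ is $i(d'-d'^*)$,
where $d'=d+d\jb{\xi}\wedge{}$. Let $Q$ be the Hessian of $\jb{\xi}$, acting on
forms as a derivation. Expanding the square gives
\[
0=\|L\psi\|^2=\sum_j\bigl\|(\partial_j+\xi_j/\jb{\xi})\widehat\psi\bigr\|^2
+2(Q\widehat\psi,\widehat\psi).
\]
The Hessian is positive definite, so $\widehat\psi$ has degree $0$ and is a
multiple of $e^{-\jb{\xi}}$. Conversely, $\widehat\psi_0=e^{-\jb{\xi}}$ gives a
solution $\psi_0$, which is a real radial Schwartz function. Thus
$\rho^{-1}\psi_0$ spans $\ker\rho L\rho$ and trivializes it over $B$.
\end{demo}

\section{The index theorem}\label{sec:index}

\begin{defn}\textbf{(the analytic $\bZ/k$-index)}\label{def:an}
Let $E$ be a Hermitian bundle of graded $\Cl_q$-modules over $M$. Let $D$ be an
odd elliptic pseudodifferential operator on $E$ with self-adjoint principal
symbol $\sigma$. As in \cite[Definitions 4.1, 4.2]{Ros}, we assume that near
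each of the $k$ parts of the boundary, $E$ and $D$ come from the same
translation-invariant bundle and operator on $\beta M\times\bR$. They then
extend to $N$.

The algebra $\cA(N)$ acts on the space $\cH$ of square-integrable $E$-valued
half-densities on $N$. Let $F$ be a bounded, odd, self-adjoint, properly
supported pseudodifferential operator of order $0$ with principal symbol
$\sigma|\sigma|^{-1}$. This symbol commutes with $M_k$ on the ends, so by (d)
$(\cH,F)$ defines a class $[D]\in K^{-q}(\cA(N))$. The usual normalizations of
$D$ differ from $F$ by locally compact operators and give the same class. The
\emph{analytic index} is
\[
\inda(D)=c_*[D]\in K^{-q}(A)\cong K_q(\pt;\bZ/k).
\]
\end{defn}

\begin{defn}\textbf{(the topological $\bZ/k$-index)}\label{def:top}
Take $m$ large and choose an admissible smooth embedding $\iota\co N\to\bR^m$.
We identify $N$ with its image. Then $N\cap W$ is $M$ with a collar added, and
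its image in $Y$ is the singular space $M_\Sigma$ in which the $k$ parts of the
boundary are identified. The tangent bundle $V$, the normal bundle $\nu$, the
bundle $E$ and the symbol all descend to $M_\Sigma$. Replacing $\sigma$ by
$|\xi|\,\sigma|\sigma|^{-1}$, which does not change the symbol class, we are in
the situation of Section \ref{sec:const} with $Z=M_\Sigma$.

For small $r>0$ the map $(z,n)\mapsto z+n$ identifies the open $r$-disc bundle
of $\nu$ with an open set $U\subset Y$. In the coordinates \eqref{eq:coords},
the product of the Thom class of $\nu\otimes\bC$ with the symbol class is
\[
[\lambda(\zeta)+\sigma_z(\eta')]\in K^{-q}(T^*U).
\]
Its extension by zero is the \emph{topological index}
\[
\indt(D)=\iota_![\sigma]\in K^{-q}(T^*Y)=K_q(\pt;\bZ/k).
\]
\end{defn}

\begin{rem}
In \cite[Definition 4.3]{Ros} the manifold is embedded in a ball in $\bC^l$,
with $\bZ/k$ acting by scalars on the boundary sphere. The interior of the
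ball, together with the $k$ translates of a small boundary disc, is a copy of
$W$. For large $l$, general position moves any such embedding into this copy.
So that push-forward is ours followed by extension by zero. For $l>1$ the whole
quotient of the ball is a lens space with a cell attached, not a Moore space,
and the $\bZ/k$-valued invariant is to be read in its open subset $Y$.
\end{rem}

\begin{thm}[cf.\ \cite{FM}, \cite{Ros}]\label{thm:main}
Let $D$ be an elliptic operator on a $\bZ/k$-manifold, as in Definition
\ref{def:an}. Then $\inda(D)=\indt(D)$ in $K_q(\pt;\bZ/k)$, in both the real
and the complex case.
\end{thm}
\begin{demo}
We have $(c^*\otimes1)\phi_{f_0}=\phi_{f_0\circ c}$, and both $f_0\circ c$ and
$\iota$ are admissible. Hence
\[
\Delta_{f_0}(c_*[D])=\Delta_{f_0\circ c}[D]=\Delta_\iota[D].
\]
The left side is the analytic index. The right side is the product of $b$ with
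the Kasparov module $(C_0(T^*Y,\cH),\phi_\iota,F)$. We will deform this module
to \eqref{eq:model}.

Take $r<\frac14$ so small that the $r$-neighborhood of $N$ is tubular and that,
for each $z\in N\cap W$, $N$ contains a graph
\[
\gamma_z(v)=z+v+h_z(v),\qquad h_z(v)\in\nu_z,\quad h_z(0)=0,
\]
over the ball $V_z^r=\{v\in V_z\mid |v|<r\}$. Then take $\eps$ so small that
this graph contains every point of $N$ within $2\eps$ of $z$, and that
$\eps+|h_z(v)|<r$ for $|v|\le\eps$. Trivialize $E$ over the graph by radial
parallel transport. Use a connection that preserves all the structure of $E$
and is pulled back from $\beta M$ on the ends.

For $y=z+n$ with $|n|<r$, define an isometry
\[
I_y=u(y)\circ(\gamma_z)_*\co L^2(V_z^r;E_z)\to\cH .
\]
This makes sense because the graph lies in an end whenever $u(y)\ne1$. At $k$
points $y\in B_j$ that are identified in $Y$, the graphs are translates of one
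another, and $u(y)$ carries each of them to the first end. So these $k$
isometries coincide, and $I_y$ and $I_y^*$ are strongly continuous families
over $U\subset Y$. (This is the only step of the deformation that involves the
boundary.)

The element $\phi_\iota(g)(y,\eta)$ vanishes unless $y$ is within $\eps$ of
$N$. For $y\in U$, our choice of $\eps$ gives
\[
\phi_\iota(g)(y,\eta)=I_y\,g\bigl(n-v-h_z(v)+i\eta\bigr)\,I_y^* .
\]
Compressing by $I_y$ changes the module only by a locally compact perturbation
and a degenerate summand. So its class is the extension by zero, from $T^*U$,
of the class of
\[
\bigl(L^2(V_z^r;E_z),\quad g\mapsto g(n-v-h_z(v)+i\eta),\quad I_y^*FI_y\bigr).
\]
The matrix $u(y)$ commutes with the symbol of $F$. Hence, up to a locally
compact family, $I_y^*FI_y$ is a pseudodifferential operator whose principal
symbol $s_z(v,\xi)$ is that of $F$ written in the chart $\gamma_z$. In
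particular $s_z(0,\xi)=\sigma_z(\xi)/|\xi|$.

Let $\chi$ be a smooth radial function supported in $|v|<r$ and equal to $1$
for $|v|\le\eps$, and let $\Op$ denote the usual quantization on the vector
space $V_z$. For $0\le\tau\le1$ consider
\[
\Bigl(L^2(V_z;E_z),\quad g\mapsto g(n-v-\tau h_z(v)+i\eta),\quad
\Op\bigl(\chi(v)\,s_z(\tau v,\xi)\bigr)\Bigr),
\]
where the function is taken to be $0$ outside $V_z^r$. Since $v$ is orthogonal
to $n-\tau h_z(v)$, the function is supported where $|v|\le\eps$,
$|\eta|\le\eps$ and $|n|\le\eps+|h_z(v)|<r$. This is a compact set lying over
$T^*U$, and on it the symbol is an odd self-adjoint involution. By (d) we have
a homotopy of Kasparov $(C_0(O),\,C_0(T^*U)\otimes\Cl_q)$-modules. Up to
locally compact perturbations and degenerate summands, it is the compressed
module at $\tau=1$, and it is \eqref{eq:model}, restricted to $C_0(O)$, at
$\tau=0$.

By Proposition \ref{prop:const}, $\Delta_\iota[D]$ is therefore the extension
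by zero of $[\lambda(\zeta)+\sigma_z(\eta')]$. This is $\indt(D)$.
\end{demo}

\begin{rem}
If $M$ has no boundary, we may replace $A$ by $\bC$, $Y$ by $\bR^m$ and $u$ by
$1$. The same proof then gives the Atiyah--Singer theorem, in its real and
complex Clifford-linear forms.
\end{rem}

\begin{rem}
The two index theorems for $\eta$-manifolds in \cite[Theorems 4.6, 4.8]{Ros}
also follow by looking at a small disc. There $\partial M=\beta M\times S^1$,
the operator is a Dirac operator $D_E$ with $E$ pulled back from $E_1\to\beta M$
near the boundary, and the index is $c_*[D_E]\in K_{\dim M}(\bC)$ for the
collapse $c\co N\to\bC$. Restriction to an open disc
$\Omega\subset\bC\smallsetminus\{0\}$ is an isomorphism on this group. The disc
has only one spin structure, so on $c^{-1}(\Omega)=\beta M\times\Omega$ the
class $[D_E]$ is the external product of $[(D_{\beta M})_{E_1}]$ with the Dirac
class of $\Omega$. Hence the index is $\ind(D_{\beta M})_{E_1}$, in both the
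real and the complex case.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AtBott} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic
operators}, Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.
\bibitem{AtGlobal} M. F. Atiyah, \emph{Global theory of elliptic operators},
Proc. Internat. Conf. on Functional Analysis and Related Topics (Tokyo, 1969),
Univ. of Tokyo Press, 1970, 21--30.
\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic
operators.~I}, Ann. of Math. (2) \textbf{87} (1968), 484--530.
\bibitem{Bl} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed.,
Cambridge Univ. Press, 1998.
\bibitem{Dee} R. J. Deeley, \emph{Geometric $K$-homology with coefficients I,
II}, arXiv:1101.0697 and arXiv:1101.0703.
\bibitem{EM} H. Emerson and R. Meyer, \emph{Dualities in equivariant Kasparov
theory}, arXiv:0711.0025.
\bibitem{Freed} D. S. Freed, \emph{$\bZ/k$-manifolds and families of Dirac
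operators}, Invent. Math. \textbf{92} (1988), 243--254.
\bibitem{FM} D. S. Freed and R. B. Melrose, \emph{A mod $k$ index theorem},
Invent. Math. \textbf{107} (1992), 283--299.
\bibitem{Hig} N. Higson, \emph{An approach to $\bZ/k$-index theory}, Internat.
J. Math. \textbf{1} (1990), 189--210.
\bibitem{KW} J. Kaminker and K. P. Wojciechowski, \emph{Index theory of $\bZ/k$
manifolds and the Grassmannian}, Operator algebras and topology (Craiova,
1989), Pitman Res. Notes Math. Ser. \textbf{270}, Longman, 1992, 82--92.
\bibitem{Kas80} G. G. Kasparov, \emph{The operator $K$-functor and extensions
of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980),
571--636.
\bibitem{Kas88} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. \textbf{91} (1988), 147--201.
\bibitem{MS} J. W. Morgan and D. P. Sullivan, \emph{The transversality
characteristic class and linking cycles in surgery theory}, Ann. of Math. (2)
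\textbf{99} (1974), 463--544.
\bibitem{Ros} J. Rosenberg, \emph{Groupoid $C^*$-algebras and index theory on
manifolds with singularities}, Geom. Dedicata \textbf{100} (2003), 65--84.
Numbering refers to arXiv:math/0105085.
\bibitem{SS} A. Yu. Savin and B. Yu. Sternin, \emph{Index defects in the theory
of non-local boundary value problems and the $\eta$-invariant},
arXiv:math/0108107.
\bibitem{Wit} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential
Geom. \textbf{17} (1982), 661--692.
\bibitem{Zhang} W. Zhang, \emph{On the mod $k$ index theorem of Freed and
Melrose}, J. Differential Geom. \textbf{43} (1996), 198--206.
\end{thebibliography}
\end{document}
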